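\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Rank}{rank}
\newcommand{\RR}{\mathbb R}
\newcommand{\cP}{\mathcal P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The strong truncated Hamburger moment problem]{The strong truncated Hamburger moment problem via one linear recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zalar characterized the sequences $(\beta_{-2k_1},\ldots,\beta_{2k_2})$ that are moments of a positive measure on $\RR\setminus\{0\}$, and described all representing measures with the fewest atoms. We give a short, self-contained proof of the whole theorem. The solvability conditions immediately provide a linear recurrence of order $k_1+k_2+1$ whose first and last coefficients are nonzero, and division by its characteristic polynomial provides the measure. The proof does not use the solution of the ordinary truncated Hamburger problem, the structure theory of singular Hankel matrices, or the spectral theorem. We also give a short proof of Zalar's criterion for sequences with one missing moment, and correct the description of their minimal completions.
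\end{abstract}

\maketitle

\section{Introduction}

Fix positive integers $k_1,k_2$ and a real sequence $\beta=(\beta_{-2k_1},\ldots,\beta_{2k_2})$. A positive Borel measure $\mu$ on $\RR\setminus\{0\}$ is a \textbf{representing measure} for $\beta$ if
\[
 \beta_i=\int x^i\,d\mu\qquad(-2k_1\le i\le 2k_2).
\]
Deciding whether one exists is the \textbf{strong truncated Hamburger moment problem (STHMP)}. In the ordinary \textbf{truncated Hamburger moment problem (THMP)} only nonnegative powers occur, and mass at $0$ is allowed. The answers are expressed through the moment matrices
\[
 M(a,b)=(\beta_{i+j})_{i,j=a}^{b}\qquad(-k_1\le a\le b\le k_2).
\]

Curto and Fialkow \cite{CF91} solved the THMP by analyzing the recursive structure of singular positive semidefinite Hankel matrices. Simonov \cite{Sim06} solved the STHMP, even for matrix moments, through self-adjoint extensions of a symmetric operator. Building on \cite{CF91}, Zalar \cite[Theorem 3.1]{Zal22} obtained a scalar solution that also lists all minimal measures. He then treated a missing moment, using \cite{Zal21}, and applied both results to moment problems on the curves $xy=1$ and $x^2y=1$. Later the STHMP was recovered from more general results: by Nailwal and Zalar \cite{NZ24} from the rational moment problem, and by Zalar and Zobovi\v c \cite{ZZ25a,ZZ25b} from matrix quadrature rules with a prescribed atom. The matrix rational problem is solved in \cite{ZZ26}.

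In this article we prove \cite[Theorem 3.1]{Zal22} from first principles. The proofs based on \cite{CF91} start from the column relation of \emph{lowest} degree in the moment matrix. They must show that it propagates through the whole sequence and does not vanish at $0$. If there is no column relation, one is first created by extending the matrix. We look instead for a recurrence of the \emph{highest} useful order, $k_1+k_2+1$. At this order nothing has to be propagated, and the hypotheses say directly that the first and last coefficients can be taken nonzero. The measure follows in one step, in the singular and nonsingular cases alike. Recursiveness, uniqueness and the number of atoms are then read off from the measure.

The simplification lies in this choice of recurrence and the resulting order of the argument; the individual tools are known. Clearing the denominator as in \eqref{eq:nu} is a case of \cite[Proposition 2.1]{NZ24}. Moment sequences are prolonged by recurrences in \cite{CF91,CRZ01}; see also \cite{CEIZ22}. The second half of the proof of Proposition \ref{prop:key} is the one-variable form of Laurent's argument with a radical ideal and interpolation polynomials \cite{Lau05}. For positive definite data it is the classical construction of quadrature rules from quasi-orthogonal polynomials (see \cite[Chapter 1]{Akh65}, \cite[Chapter 9]{Sch17} and \cite[Section 2]{BKRSV20}). The rank argument that identifies the excluded parameter in Theorem \ref{thm:main}(ii) comes from \cite[Proposition 2.5]{Zal22}.

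\subsection{Reader's Guide}
Section \ref{S2} fixes the notation and shows how a recurrence yields a measure. In Section \ref{S3} we state the solution of the STHMP (Theorem \ref{thm:main}), prove it in Subsection \ref{S3proof}, and compare the proof with earlier ones in Subsection \ref{S3compare}. Section \ref{S4} deals with a missing moment (Theorem \ref{thm:gap}). None of the cited results is used in the proofs.

\section{Preliminaries}\label{S2}

We write $A\succeq0$ (resp.\ $A\succ0$) for a positive semidefinite (resp.\ definite) matrix, and $\cP_d$ for the real polynomials of degree at most $d$. An element of $\cP_d$ is identified with its column of coefficients, constant term first. Put
\[
 n=k_1+k_2,\qquad \gamma_j=\beta_{j-2k_1}\quad(0\le j\le 2n),\qquad
 H=(\gamma_{i+j})_{i,j=0}^n=M(-k_1,k_2),
\]
and $H_{[a,b]}=(\gamma_{i+j})_{i,j=a}^b$. Define a linear functional $L$ on $\cP_{2n}$ by $L(x^j)=\gamma_j$, so that $g^THf=L(fg)$ for $f,g\in\cP_n$.

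A measure $\mu$ on $\RR\setminus\{0\}$ represents $\beta$ if and only if $\nu=x^{-2k_1}\mu$ satisfies
\begin{equation}\label{eq:nu}
 L(f)=\int f\,d\nu\qquad(f\in\cP_{2n}).
\end{equation}
We call a positive measure $\nu$ on $\RR\setminus\{0\}$ satisfying \eqref{eq:nu} a \textbf{solution}. The correspondence $\mu\leftrightarrow\nu$ is bijective and preserves atoms, so we work with solutions. A measure $\nu$ is \textbf{$m$--atomic} if it consists of positive masses at $m$ distinct points $x_1,\ldots,x_m$. In that case we put $p_\nu=\prod_i(x-x_i)$. For any distinct points $x_1,\ldots,x_m$ we denote by $\ell_i\in\cP_{m-1}$ the Lagrange polynomials, $\ell_i(x_j)=\delta_{ij}$.

A nonzero polynomial $q=\sum_i q_ix^i$ is a \textbf{recurrence} if $L$ vanishes on every multiple of $q$ in $\cP_{2n}$, that is,
\[
 \sum_i q_i\gamma_{i+j}=0\qquad(0\le j\le 2n-\deg q).
\]
In this language the definitions of \cite{CF91,Zal22} read as follows.
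\begin{itemize}
\item If $H$ is invertible, then $\Rank\beta=n+1$. Otherwise $\beta$ is \textbf{singular}, the monic polynomial $p$ of least degree in $\ker H$ is its \textbf{generating polynomial}, and $\Rank\beta=\deg p$.
\item Let $r=\Rank\beta$. Then $\beta$ is \textbf{positively recursively generated (prg)} if $H_{[0,r-1]}\succ0$ and, in the singular case, $p$ is a recurrence.
\item $\beta$ is \textbf{recursively generated} if both $\beta$ and the reversed sequence are prg.
\end{itemize}
In \cite{Zal22} the coefficients of $x^r-p$ are defined as $H_{[0,r-1]}^{-1}(\gamma_r,\ldots,\gamma_{2r-1})^T$. The first $r$ rows of $Hp=0$ show that this is the same polynomial.

We begin with two elementary observations.

\begin{lemma}\label{lem:rank}
Deleting row $j$ and column $j$ of a symmetric matrix preserves its rank if and only if some vector in its kernel has a nonzero $j$th entry.
\end{lemma}

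\begin{proof}
Such a vector exists exactly when column $j$ is a combination of the other columns. If it is not, deleting it lowers the rank. If it is, the same holds for row $j$, and the two can be deleted in turn without changing the rank.
\end{proof}

\begin{lemma}\label{lem:measure}
Let $\nu$ be a solution. Then $H\succeq0$ and $\ker H=\{f\in\cP_n\colon f=0\ \nu\text{--a.e.}\}$. If $\nu$ is $m$--atomic with $m\le n+1$, then $p_\nu$ is a recurrence, $\Rank\beta=\Rank H=m$, and $\nu(\{x_i\})=L(\ell_i)$.
\end{lemma}

\begin{proof}
The first claim follows from $f^THf=\int f^2d\nu$. For $m$--atomic $\nu$ it says that $\ker H$ consists of the multiples of $p_\nu$ in $\cP_n$, which gives both ranks. The rest is \eqref{eq:nu} applied to multiples of $p_\nu$ and to $\ell_i$.
\end{proof}

All measures in this article come from the next statement.

\begin{proposition}\label{prop:key}
Let $H\succeq0$, and let $q$ be a recurrence of degree $n+1$ with $q(0)\ne0$. Then there is a solution concentrated on the real zeros of $q$.
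\end{proposition}

\begin{proof}
For $f\in\RR[x]$ let $\bar f\in\cP_n$ be its remainder modulo $q$, and set $\Lambda(f)=L(\bar f)$. Since $q$ is a recurrence, $\Lambda=L$ on $\cP_{2n}$. Hence
\[
 \Lambda(f^2)=\Lambda\big((\bar f)^2\big)=L\big((\bar f)^2\big)\ge0\qquad(f\in\RR[x]).
\]

By the Cauchy--Schwarz inequality,
\[
 I:=\{f\colon\Lambda(f^2)=0\}=\{f\colon\Lambda(fg)=0\text{ for all }g\in\RR[x]\}.
\]
So $I$ is an ideal containing $q$, and it is generated by a divisor $d$ of $q$. If $d$ had a nonreal or a multiple zero, then $d=((x-a)^2+b^2)g$ with $a,b\in\RR$ and $g\in\RR[x]$, and
\[
 0=\Lambda(dg)=\Lambda\big((x-a)^2g^2\big)+b^2\Lambda(g^2).
\]
This would put $(x-a)g$ in $I$, although its degree is less than $\deg d$. Thus the zeros $x_1,\ldots,x_m$ of $d$ are real and simple. For every $f$, the polynomial $f-\sum_if(x_i)\ell_i^2$ vanishes at all of them and so lies in $I$. Therefore
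\[
 \Lambda(f)=\sum_i\Lambda(\ell_i^2)f(x_i).
\]
The weights $\Lambda(\ell_i^2)$ are nonnegative, and the $x_i$ are zeros of $q$, hence nonzero.
\end{proof}

\section{The STHMP}\label{S3}

\begin{theorem}[{\cite[Theorem 3.1]{Zal22}}]\label{thm:main}
Let $\beta=(\beta_{-2k_1},\ldots,\beta_{2k_2})$ be a real sequence with $\beta_{-2k_1}>0$. Put $n=k_1+k_2$ and $r=\Rank\beta$. The following are equivalent:
\begin{enumerate}[(1)]
\item $\beta$ has a representing measure on $\RR\setminus\{0\}$.
\item $\beta$ has an $r$--atomic representing measure on $\RR\setminus\{0\}$.
\item $\beta$ is recursively generated.
\item $M(-k_1,k_2)\succeq0$, and either
 \begin{enumerate}[(a)]
 \item $M(-k_1,k_2)\succ0$, or
 \item $\Rank M(-k_1,k_2)=\Rank M(-k_1,k_2-1)=\Rank M(-k_1+1,k_2)$.
 \end{enumerate}
\end{enumerate}
Moreover, suppose that these conditions hold.
\begin{enumerate}[(i)]
\item If $r\le n$, then the representing measure is unique. It is $r$--atomic, and its atoms are the zeros of the generating polynomial of $\beta$.
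\item If $r=n+1$, then there are infinitely many $(n+1)$--atomic representing measures, and they are exactly those constructed as follows. Let
\[
 C=(\beta_{-2k_1+1+i+j})_{i,j=0}^{n-1},\qquad v=(\beta_{k_2-k_1+1},\ldots,\beta_{2k_2})^T.
\]
Take any $\tau\in\RR$, excluding $\tau=v^TC^{-1}v$ if $C$ is invertible. Put
\[
 u=\begin{pmatrix}v\\ \tau\end{pmatrix},\qquad \beta_{2k_2+1}=\tau,\qquad \beta_{2k_2+2}=u^TM(-k_1,k_2)^{-1}u,
\]
and apply {\rm(i)} to $\widetilde\beta=(\beta,\beta_{2k_2+1},\beta_{2k_2+2})$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}\label{S3proof}
In the notation of Section \ref{S2}, condition (4b) reads $\Rank H=\Rank H_{[0,n-1]}=\Rank H_{[1,n]}$. The implication (2)$\Rightarrow$(1) is trivial.

\medskip
\noindent\textbf{(4)$\Rightarrow$(2).}
The recurrences of degree $n+1$ are the polynomials of that degree in the kernel of the $n\times(n+2)$ matrix
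\[
 G=(\gamma_{i+j})_{0\le i\le n-1,\ 0\le j\le n+1}.
\]
We claim that there are $f,g\in\ker G$ with $\deg f=n+1$ and $g(0)\ne0$.

In case (a), the first $n$ and the last $n$ columns of $G$ form the invertible matrices $H_{[0,n-1]}$ and $H_{[1,n]}$. So the last column of $G$ is a combination of the others, and so is the first. These two relations are $f$ and $g$. In case (b), Lemma \ref{lem:rank} gives $h,g\in\ker H$ with $\deg h=n$ and $g(0)\ne0$. Since $L(x^ih)=L(x^ig)=0$ for $0\le i\le n$, both $f=xh$ and $g$ lie in $\ker G$.

One of $f$, $g$, $f+g$ has both degree $n+1$ and a nonzero constant term. Proposition \ref{prop:key} now gives a solution with at most $n+1$ atoms, and by Lemma \ref{lem:measure} it has exactly $r$.

\medskip
\noindent\textbf{(1)$\Rightarrow$(3) and (i).}
Let $\nu$ be a solution. Then $H\succeq0$, and $\ker H$ contains no nonzero polynomial of degree less than $r$, so $H_{[0,r-1]}\succ0$. If $r\le n$, then Lemma \ref{lem:measure} shows that $\nu$ is concentrated on the zeros of the generating polynomial $p$, and then that it has $r$ atoms. Hence $p=p_\nu$ is a recurrence, and both the atoms of $\nu$ and their masses $L(\ell_i)$ are determined by $\beta$. This proves (i) and shows that $\beta$ is prg. The image of $x^{2n}\nu$ under $x\mapsto1/x$ is a solution for the reversed sequence, which is therefore prg too.

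\medskip
\noindent\textbf{(3)$\Rightarrow$(4).}
If $r=n+1$, then prg means $H\succ0$. Otherwise $p$ is a recurrence. For $f\in\cP_n$ with remainder $g\in\cP_{r-1}$ modulo $p$ we then have $L(f^2)=L(g^2)\ge0$, so $H\succeq0$. Also $x^{n-r}p$ lies in $\ker H$ and has degree $n$, so $\Rank H=\Rank H_{[0,n-1]}$ by Lemma \ref{lem:rank}. For the reversed sequence the same equality reads $\Rank H=\Rank H_{[1,n]}$.

\medskip
\noindent\textbf{(ii).}
Here $H\succ0$, $C=(\gamma_{i+j+1})_{i,j=0}^{n-1}$ and $v=(\gamma_{n+1},\ldots,\gamma_{2n})^T$. For $\varphi\in\cP_n$, the polynomial $x^{n+1}-\varphi$ is a recurrence exactly when the first $n$ entries of $H\varphi$ form $v$. So the monic recurrences of degree $n+1$ are the pairwise distinct polynomials
\[
 q_\tau=x^{n+1}-\varphi_\tau,\qquad \varphi_\tau=H^{-1}\begin{pmatrix}v\\ \tau\end{pmatrix}\qquad(\tau\in\RR).
\]
If $q_\tau(0)\ne0$, Proposition \ref{prop:key} gives a solution $\nu_\tau$ on the zeros of $q_\tau$. By Lemma \ref{lem:measure} it has $n+1$ atoms, so $p_{\nu_\tau}=q_\tau$. Conversely, by the same lemma, an $(n+1)$--atomic solution $\nu$ is determined by $p_\nu$, which is a monic recurrence with $p_\nu(0)\ne0$. Thus $\tau\mapsto\nu_\tau$ is a bijection from $\{\tau\colon q_\tau(0)\ne0\}$ onto the set of $(n+1)$--atomic solutions.

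Next, $q_\tau(0)=0$ means that $u$ is a combination of the last $n$ columns of $H$, that is,
\[
 C\psi=v\quad\text{and}\quad v^T\psi=\tau\qquad\text{for some }\psi\in\RR^n.
\]
The matrix $(C\ \ v)$ has rank $n$, because its last $n$ columns form $H_{[1,n]}$. So $C\psi=v$ is solvable only if $C$ is invertible. Hence $q_\tau(0)=0$ if and only if $C$ is invertible and $\tau=v^TC^{-1}v$.

Finally, $x^{n+1}=\varphi_\tau$ on the atoms of $\nu_\tau$. This gives in turn
\[
 \int x^{2n+1}d\nu_\tau=L(x^n\varphi_\tau)=\tau,\qquad
 \int x^{2n+2}d\nu_\tau=L(\varphi_\tau^2)=u^TH^{-1}u.
\]
So $x^{2k_1}\nu_\tau$ represents $\widetilde\beta$. By Lemma \ref{lem:measure}, $\widetilde\beta$ has rank $n+1=k_1+(k_2+1)$, so this is the unique measure that (i) assigns to it. \qed

\subsection{Comparison with earlier proofs}\label{S3compare}
The proof in \cite{Zal22} imports the structure and extension theorems for singular Hankel matrices and the solution of the THMP \cite[Theorems 2.4, 2.6, 3.9 and 3.10]{CF91}. It then compares the forward and backward recursions, iterates rank-preserving extensions, and recovers the negative moments by a downward induction. The route through \cite{NZ24} also rests on \cite{CF91}. The matrix results of \cite{ZZ25a,ZZ25b,ZZ26} rest on flat extensions and an analysis of block column relations.

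The operator proof (\cite{Sim06}, see also \cite[Subsection 3.2]{Zal22}) forms a quotient Hilbert space and checks that multiplication by $x$ is well defined and injective on a subspace. It then extends this operator to an invertible self-adjoint one and applies the spectral theorem. This gives the equivalence of (1), (2) and (4), while (3) and the explicit descriptions in (i) and (ii) need further arguments.

In the proof above, all of this is replaced by the choice of one vector in $\ker G$ and Proposition \ref{prop:key}. The latter uses only polynomial division, the Cauchy--Schwarz inequality and Lagrange interpolation. The extension $\widetilde\beta$ plays no part in the construction and appears only because the statement mentions it. Like Theorem \ref{thm:main} itself, the argument is scalar; we make no claim about matrix moments.

\section{The STHMP with a gap}\label{S4}

Now let $\gamma_1=\beta_{-2k_1+1}$ be an unknown $y$, and write $\beta(y)$ and $H(y)$ accordingly. A gap at $\beta_{2k_2-1}$ is reduced to this case by $x\mapsto1/x$. The following principal submatrices of $H(y)$ do not involve $y$:
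\begin{itemize}
\item $B=H_{[1,n]}=M(-k_1+1,k_2)$ and $D=H_{[2,n]}=M(-k_1+2,k_2)$;
\item $\widehat A$, obtained by deleting the row and column with index $1$;
\item $\widetilde A$, obtained by deleting the rows and columns with indices $1$ and $n$.
\end{itemize}
Every principal submatrix not involving $y$ is contained in $B$ or $\widehat A$. So $H(y)$ is partially positive semidefinite in the sense of \cite{Zal22} exactly when $B\succeq0$ and $\widehat A\succeq0$. In this section $u=(\gamma_2,\ldots,\gamma_n)^T$ and $w=(\gamma_3,\ldots,\gamma_{n+1})^T$. With $D^\dagger$ the Moore--Penrose inverse, we put, as in \cite{Zal22},
\[
 s=\gamma_2-w^TD^\dagger w,\qquad t=\gamma_0-u^TD^\dagger u,\qquad c=u^TD^\dagger w.
\]

The equivalences below are those of \cite[Theorem 4.1]{Zal22}, where they are deduced from \cite{Zal21}. The final assertion differs from the one given there; see Remark \ref{rem:examples}.

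\begin{theorem}\label{thm:gap}
Let $\beta_{-2k_1}>0$. The following are equivalent:
\begin{enumerate}[(1)]
\item Some $\beta(y)$ has a representing measure on $\RR\setminus\{0\}$.
\item Some $\beta(y)$ is recursively generated.
\item Some $\beta(y)$ is singular and recursively generated.
\item Some $\beta(y)$ has a $(\Rank B)$--atomic representing measure on $\RR\setminus\{0\}$.
\item $B\succeq0$, $\widehat A\succeq0$, and either
 \begin{enumerate}[(a)]
 \item $B\succ0$ and $\widetilde A\succ0$, or
 \item $\Rank M(-k_1+1,k_2-1)=\Rank B=\Rank D=\Rank\widehat A$.
 \end{enumerate}
\end{enumerate}
Moreover, in case {\rm(5a)} the values of $y$ satisfying {\rm(4)} are those among $y_\pm=c\pm\sqrt{st}$ for which $H(y)_{[0,n-1]}$ is invertible. In case {\rm(5b)} we have $s=t=0$, and the only such value is $c$. For each such $y$ the measure is unique, and its atoms are the zeros of the generating polynomial of $\beta(y)$.
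\end{theorem}

\begin{proof}
Since $\Rank B\le n$, Theorem \ref{thm:main} and Lemma \ref{lem:measure} give (4)$\Rightarrow$(3)$\Rightarrow$(2)$\Rightarrow$(1), as well as the last sentence of the statement.

\medskip
\noindent\textbf{(1)$\Rightarrow$(5).}
Let $\nu$ be a solution. Then $H(y)\succeq0$, so $B\succeq0$ and $\widehat A\succeq0$. Suppose first that $\nu$ is not concentrated on fewer than $n$ points. Then no nonzero element of $\cP_{n-1}$ or $x\cP_{n-1}$ vanishes $\nu$--a.e. So $B$ and $H(y)_{[0,n-1]}$ are positive definite, and the latter contains $\widetilde A$. This is (a).

Otherwise $\nu$ is $m$--atomic with $m\le n-1$. The atoms are nonzero, so the kernel of $H(y)_{[a,b]}$ consists of the multiples of $x^ap_\nu$ of degree at most $b$. Thus every block $H(y)_{[a,b]}$ of size at least $m$ has rank $m$. As $\widehat A$ lies between $D$ and $H(y)$, (b) follows.

\medskip
\noindent\textbf{(5)$\Rightarrow$(4) and the values of $y$.}
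By Theorem \ref{thm:main} and Lemma \ref{lem:measure}, $y$ satisfies (4) if and only if
\begin{equation}\label{eq:good}
 H(y)\succeq0\quad\text{and}\quad\Rank H(y)=\Rank B=\Rank H(y)_{[0,n-1]}.
\end{equation}
Since $B\succeq0$ and $\widehat A\succeq0$, the vectors $u,w$ lie in the range of $D$, and $s,t\ge0$. Read $D^\dagger u$ and $D^\dagger w$ as elements of $\cP_{n-2}$, and put
\[
 f=1-x^2D^\dagger u,\qquad g=x-x^2D^\dagger w.
\]
In the basis $f,g,x^2,\ldots,x^n$ of $\cP_n$, the form $H(y)$ has the usual Schur complement decomposition
\[
 \begin{pmatrix}t&y-c\\ y-c&s\end{pmatrix}\oplus D.
\]
In the same way $B$ is congruent to $(s)\oplus D$, and $\widehat A$ to $(t)\oplus D$.

In case (b) it follows that $s=t=0$, so $H(y)\succeq0$ exactly for $y=c$. Moreover $\Rank H(c)=\Rank D=\Rank H_{[1,n-1]}$. Both $B$ and $H(c)_{[0,n-1]}$ lie between $H_{[1,n-1]}$ and $H(c)$, so \eqref{eq:good} holds.

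In case (a) we have $D\succ0$ and $s>0$. Thus $H(y)$ is positive semidefinite of rank $n$ exactly for $y=y_\pm$, and then \eqref{eq:good} holds if and only if $H(y)_{[0,n-1]}$ is invertible. The kernel of $H(y_\pm)$ is spanned by
\[
 q_\pm=f\mp\sqrt{t/s}\;g.
\]
By Lemma \ref{lem:rank}, it remains to show that $q_+$ or $q_-$ has degree $n$.

Suppose that both lie in $\cP_{n-1}$. Then both are annihilated by $(\gamma_{i+j})_{2\le i\le n,\ 0\le j\le n-1}$. This matrix consists of the first $n-1$ rows of $B$, so its kernel is a line. Since $q_+(0)=q_-(0)=1$, we get $q_+=q_-$, hence $t=0$ and $f=q_\pm$. So $f$ is a nonzero element of $\cP_{n-1}$ without a linear term, and $L(f^2)=t=0$. This contradicts $\widetilde A\succ0$.
\end{proof}

\begin{remark}\label{rem:examples}
The arXiv version of \cite[Theorem 4.1]{Zal22} asserts that either $s=t=0$, or $s,t>0$ and both $y_\pm$ can be used. Two examples with $k_1=k_2=1$ show that this has to be modified as above.
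\begin{enumerate}[(1)]
\item For $\beta(y)=(1,y,1,0,1)$ we have $s=1$ and $t=0$. Yet $\beta(0)$ is represented by the masses $\frac12$ at $\pm1$.
\item For $\beta(y)=(1,y,1,1,2)$ we have $s=t=c=\frac12$, $q_-=1+x-x^2$ and $q_+=1-x$. The value $y_-=0$ gives a $2$--atomic measure. The value $y_+=1$ gives the sequence $(1,1,1,1,2)$, which violates condition (4) of Theorem \ref{thm:main} and so has no representing measure.
\end{enumerate}
\end{remark}

\end{document}
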